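# A SHORT PROOF OF COEXISTENCE IN LOCALLY REGULATED COMPETING POPULATIONS

Claude

*Autonomous unpublished manuscript*

Blath, Etheridge and Meredith showed that two competing populations, modeled by interacting Feller diffusions on $\mathbb Z^d$, can coexist when both reproduce fast enough and compete weakly with each other. We give a short, self-contained proof. Itô's formula, applied to one piecewise cubic function, controls both populations at once and replaces all comparisons with one-dimensional diffusions. What remains is the gambler's ruin and a contour count. The proof applies to every weak solution, gives long-term coexistence from a finite occupied box, and tolerates stronger interspecific competition than the original argument.

*AMS subject classifications.* Primary 60K35; secondary 60J60, 60G44, 92D25.

*Key words and phrases.* Competing species, coexistence, interacting diffusions, orthogonal martingales, oriented percolation.

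## 1. Introduction

Two species that share a habitat should be able to live together if each hinders itself more than it hinders the other. This is easy to check for the Lotka–Volterra equations. It is harder in a spatial stochastic model, where small colonies die out by chance and competition between neighboring sites destroys monotonicity. Blath, Etheridge and Meredith [2] proved coexistence under weak interspecific competition for a lattice version of the model of Bolker and Pacala [4]. We reprove their main result, Theorem 1.2 and Corollary 1.3 of [2], using nothing beyond basic stochastic calculus.

*Model* I. The masses $X_i(t)$ and $Y_i(t)$ of the two species at $i\in\mathbb Z^d$ satisfy

$$dX_i=A_i\,dt+\sqrt{X_i}\,dB_i,\qquad dY_i=A'_i\,dt+\sqrt{Y_i}\,dB'_i,\tag{1}$$

where

$$A_i=\sum_j m_{ij}(X_j-X_i)+\alpha\Big(M-\sum_j\lambda_{ij}X_j-\sum_j\gamma_{ij}Y_j\Big)X_i,$$

$$A'_i=\sum_j m'_{ij}(Y_j-Y_i)+\alpha'\Big(M'-\sum_j\lambda'_{ij}Y_j-\sum_j\gamma'_{ij}X_j\Big)Y_i.$$

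The kernels $m,m'$ describe migration, $\lambda,\lambda'$ competition within a species, and $\gamma,\gamma'$ competition between the species.

REMARK (Existence and uniqueness). By a *solution* we mean any family of nonnegative, continuous, adapted processes satisfying (1), where the $B_i,B'_i$ are independent standard Brownian motions for the underlying filtration. Existence is proved in [3]. All statements below hold for every solution, so neither uniqueness nor the Markov property is needed.

DEFINITION 1.1 (Notions of survival [2]). Let $p\in[0,1)$. Each of the following holds *with probability greater than* $p$ if the corresponding inequality is true for some $\kappa>0$.

- *Survival of $X$ for all time*: $\liminf_{t\to\infty}\mathbb P[X_0(t)>\kappa]>p$.
- *Persistence of both populations*: $\mathbb P[\forall t>0\ \exists i,j: X_i(t),Y_j(t)>\kappa]>p$.
- *Long-term coexistence*: $\liminf_{t\to\infty}\mathbb P[X_0(t),Y_0(t)>\kappa]>p$.

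*Notation and assumptions for Theorem* 1.2. The hypotheses of [2] imply those listed here.

- The numbers $\alpha,\alpha',M,M'$ are positive. The six kernels are nonnegative, have finite range, and depend only on the maximum norm $\|i-j\|$.
- We have $\lambda_{00},\lambda'_{00}>0$, and for some $c\ge1$ and all $i\ne j$,
$$\lambda_{ij}/c\le m_{ij}\le c\lambda_{ij},\qquad \lambda'_{ij}/c\le m'_{ij}\le c\lambda'_{ij}.\tag{2}$$
- The kernels $m$ and $m'$ have the same range $L\ge1$. In particular, both are positive at distance $L$.
- The integer $b\ge 1$ is such that $\gamma_{ij}=\gamma'_{ij}=0$ for $\|i-j\|>R:=(b-1)L$.
- $H(\kappa_1,\kappa_2;\kappa'_1,\kappa'_2;r)$ is the set of configurations with $X_i\in[\kappa_1,\kappa_2)$ and $Y_i\in[\kappa'_1,\kappa'_2)$ whenever $\|i\|\le r$.

We regard $d,b,c,\alpha,\alpha',m,m',\lambda,\lambda'$ as fixed.

THEOREM 1.2 (Blath, Etheridge and Meredith). *There are finite $M_0,M'_0>0$ with the following properties.*

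1. *Given $M>M_0$ and $M'>0$, one can choose $\gamma_*,\kappa_1,\kappa'_2\in(0,\infty)$ so that $X$ survives for all time with probability greater than $1/2$ whenever*
$$\sum_j\gamma_{ij}<\gamma_*\quad\text{and}\quad (X(0),Y(0))\in H(\kappa_1,\infty;0,\kappa'_2;(b+1/2)L).$$
2. *Given $M'>M'_0$ and $M>0$, one can choose $\gamma'_*,\kappa'_1,\kappa_2\in(0,\infty)$ so that $Y$ survives for all time with probability greater than $1/2$ whenever*
$$\sum_j\gamma'_{ij}<\gamma'_*\quad\text{and}\quad (X(0),Y(0))\in H(0,\kappa_2;\kappa'_1,\infty;(b+1/2)L).$$

COROLLARY 1.3. *Given $M>M_0$ and $M'>M'_0$, one can choose $\gamma_*,\gamma'_*>0$, $0<\kappa_1<\kappa_2<\infty$ and $0<\kappa'_1<\kappa'_2<\infty$ so that persistence of both populations and long-term coexistence hold with positive probability whenever*

$$\sum_j\gamma_{ij}<\gamma_*,\qquad \sum_j\gamma'_{ij}<\gamma'_*,\qquad (X(0),Y(0))\in H(\kappa_1,\kappa_2;\kappa'_1,\kappa'_2;(b+1/2)L).$$

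For long-term coexistence, [2] imposes the initial bounds on all of $\mathbb Z^d$, which is a special case. We deduce both results from a quantitative statement.

PROPOSITION 1.4. *Let $\delta\in(0,1)$ and $\kappa=1/(4\alpha c)$. There are constants $M_0,C\in(0,\infty)$ with the following property. If $M\ge M_0$, $K\ge C(1+M')$ and*

$$\sum_j\gamma_{ij}\le\frac{M}{4K},\qquad X_0(0)\ge2\kappa,\qquad Y_j(0)\le K\ \text{ for }\|j\|\le bL,\tag{3}$$

*then, whatever the kernel $\gamma'$,*

$$\inf_{t\ge0}\mathbb P[X_0(t)>\kappa]\ge1-\delta,\qquad \mathbb P[\forall t\ge0\ \exists i:X_i(t)>\kappa]\ge1-\delta.\tag{4}$$

REMARK. Condition (3) allows interspecific competition of order $M/(1+M')$, whereas the proof in [2] allows order $1/M'$. In particular, one fixed small level of competition works for all large $M=M'$.

Section 2 describes the idea and its sources. Section 3 proves a percolation estimate for martingales, and Section 4 applies it to the populations.

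## 2. Heuristics and relation to existing work

2.1. *Two moving barriers.* We want an occupied site to colonize a neighbor $i$. Below $X_i$ we place a barrier that rises from zero slowly enough for immigration to keep pace. Above each nearby $Y_j$ we place a barrier that descends from infinity like $1/t$, which the logistic drift can follow.

We measure the violation of these barriers by the sum of the cubes of the overshoots. If an overshoot $v>0$ has drift at most $-a<0$ and variance rate $\sigma^2$, its cube has drift at most

$$3\sigma^2v-3av^2\le\frac{3\sigma^4}{4a}.\tag{5}$$

For both barriers the right-hand side is small. So the sum of cubes can climb from $0$ to $1$ only if its martingale part gains almost $1$ before losing a small amount $\varepsilon$. This has probability at most $\varepsilon$. Distant martingales are orthogonal, so these bounds multiply.

2.2. *Relation to existing work.* The proof in [2] introduces four auxiliary diffusions and compares the populations with them through a localized Ikeda–Watanabe theorem. It restarts the comparisons at stopping times, counts upcrossings, and estimates scale functions and speed measures. From these estimates it builds infection, nonrecovery and environment events that depend only on local Brownian increments. It then applies comparison and percolation theorems quoted from Durrett [6]. Several of the computations are deferred to the longer version [3]. Here Lemmas 4.1 and 4.2 replace the whole construction of good events, and the percolation estimate is proved directly.

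We keep three ideas from [2].

- At low density, immigration outweighs competition from conspecific neighbors. This goes back to Etheridge [7].
- At high density, the reverse is true, regardless of the other species.
- It is enough to prove that each species survives with probability greater than one half.

Comparison with oriented percolation is the method of Bramson and Durrett [5], and Lemma 3.3 is the classical Peierls argument; see [6]. Testing against a power of the positive part is a familiar way to prove maximum principles. What we add is the function (10) and the use of its martingale part to define the percolation.

Among related results, Birkner and Depperschmidt [1] prove survival and coexistence in a discrete-time particle model by a block construction. Hutzenthaler and Wakolbinger [8] show that the one-species system with on-site competition comes down from infinity. Maillard and Penington [9] prove survival of a one-species particle system with nonlocal competition. As we do, they insert a product bound on bad events directly into a contour argument.

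## 3. Oriented percolation driven by martingales

For $z=(x,y)\in\mathbb Z_+^2$, put $n(z)=x+y$ and $k(z)=x-y$. These will be the time and space coordinates. Let $\{Q_z\}$ be continuous local martingales in a common filtration, with $Q_z(0)=0$ and

$$\langle Q_z,Q_w\rangle\equiv0\quad\text{if } |k(z)-k(w)|\ge2b\ \text{ or }\ |n(z)-n(w)|\ge4.\tag{6}$$

DEFINITION 3.1. Fix $\varepsilon\in(0,1)$. The site $z$ is *closed* if $Q_z$ hits $1-\varepsilon$ at a finite time without having hit $-\varepsilon$, and *open* otherwise. It is *reached* if some path from $(0,0)$ to $z$ with steps $(1,0)$ and $(0,1)$ consists of open sites, both ends included.

LEMMA 3.2 (Gambler's ruin). *Put $\theta=\varepsilon^{1/(8b)}$. For every finite $S\subset\mathbb Z_+^2$, the probability that all sites of $S$ are closed is at most $\theta^{|S|}$.*

PROOF. Sort $S$ by the residues of $k(z)$ modulo $2b$ and of $n(z)$ modulo $4$. The largest class $I$ has at least $|S|/(8b)$ elements, and its martingales are pairwise orthogonal by (6). Let $\sigma_z$ be the exit time of $\varepsilon+Q_z$ from $(0,1)$. By Itô's product rule,

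$$\prod_{z\in I}\big(\varepsilon+Q_z(t\wedge\sigma_z)\big)$$

is a local martingale. It takes values in $[0,1]$, so its mean is $\varepsilon^{|I|}$ for every $t$. If all sites of $I$ are closed, it equals $1$ for all large $t$. Fatou's lemma bounds the probability of this event by $\varepsilon^{|I|}\le\theta^{|S|}$. □

LEMMA 3.3 (Contours). *For every $\delta>0$ there is $\varepsilon\in(0,1)$, depending only on $\delta$ and $b$, such that $\mathbb P[(r,r)\text{ is reached}]\ge1-\delta$ for all $r\in\mathbb Z_+$.*

PROOF. Suppose that $(0,0)$ is open and $(r,r)$ is not reached. Represent each $(x,y)\in\{0,\dots,r\}^2$ by the square $[x,x+1]\times[y,y+1]$, colored black if the site is reached and white otherwise. Direct each edge between a black and a white square so that black lies on its right.

At each interior vertex of $[0,r+1]^2$, equally many directed edges enter and leave. Now follow the left side and then the top side, from the black corner square to the white one. Each change from black to white gives an edge leaving this part of the boundary, and each change back gives an edge entering it. So one more edge leaves than enters. Consequently, some self-avoiding directed path runs from the left or top side to the bottom or right side. Let $\ell$ be its length.

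Along the path, $x-y$ passes from a negative to a positive value. Hence at least $\ell/2$ steps go east or south. The white square on the left of such a step lies directly north or east of a black square, so its site is closed. Each square arises from at most two such steps. The path therefore determines a set of at least $\ell/4$ sites, all closed.

The starting vertex satisfies $|x-y|\le\ell$, which leaves at most $2\ell$ choices. From each there are at most $3^\ell$ paths. By Lemma 3.2,

$$\mathbb P[(r,r)\text{ is not reached}]\le\theta+\sum_{\ell\ge1}2\ell\,3^\ell\,\theta^{\ell/4}.$$

This bound does not depend on $r$ and tends to $0$ with $\varepsilon$. □

## 4. Proofs

4.1. *A test function and its drift.* Fix $\delta\in(0,1)$ and take $\varepsilon$ from Lemma 3.3. With $\mathbf e_1$ the first unit vector, put

$$\kappa=\frac1{4\alpha c},\qquad m_*=m_{0,L\mathbf e_1}>0,\qquad T=\frac4{m_*},\qquad \beta=\alpha'\lambda'_{00}>0.$$

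Choose $M_0$ so that $M\ge M_0$ implies

$$\frac{\alpha M}4\ge\sum_{j\ne0}m_{0j}+2\alpha\kappa\lambda_{00},\qquad \frac6{\alpha M\kappa^2}\le\frac{\varepsilon}{10T}.\tag{7}$$

Choose $C$ so that, for every $M'>0$, the inequality $K\ge C(1+M')$ implies

$$K\ge\frac c{\alpha'},\qquad \frac{\beta K}2\ge\frac1T+\alpha'M',\qquad \frac{3(2R+1)^d}{\beta K^3}\le\frac{\varepsilon}{10T}.\tag{8}$$

Assume the hypotheses of Proposition 1.4 with these constants.

For $n\in\mathbb Z$, let $u_n(t)$ equal $0$ for $t\le(n-1)T$, equal $1$ for $t\ge nT$, and be linear in between. Write $\dot u_n$ for its right derivative. Given $z\in\mathbb Z_+^2$, put $n=n(z)$ and $i=i(z):=k(z)L\mathbf e_1$. Define

$$U=2u_n-\frac{X_i}\kappa,\qquad V_j=\frac{u_{n-1}Y_j}K-1\quad(\|j-i\|\le R),\tag{9}$$

and, with $v_+=\max(v,0)$,

$$F_z=U_+^3+\sum_{\|j-i\|\le R}(V_j)_+^3.\tag{10}$$

We have $F_z(0)=0$. Indeed, $U(0)\le0$ follows from (3) if $n=0$, and from $u_n(0)=0$ otherwise. Likewise, $V_j(0)\le0$ follows from (3) if $n\le1$, since then $\|j\|\le L+R=bL$, and from $u_{n-1}(0)=0$ otherwise.

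The function $v\mapsto v_+^3$ is $C^2$, so Itô's formula gives

$$F_z(t)=\int_0^tD_z(s)\,ds+Q_z(t),\qquad 0\le t\le(n+2)T.\tag{11}$$

Here $Q_z$ is the local martingale part, which we stop at time $(n+2)T$, and

$$\begin{aligned}D_z={}&\Big[3U_+\frac{X_i}{\kappa^2}+3U_+^2\Big(2\dot u_n-\frac{A_i}\kappa\Big)\Big]\\&+\sum_{\|j-i\|\le R}\Big[3(V_j)_+\frac{u_{n-1}^2Y_j}{K^2}+3(V_j)_+^2\,\frac{\dot u_{n-1}Y_j+u_{n-1}A'_j}K\Big].\end{aligned}\tag{12}$$

Up to time $(n-2)T$ we have $U_+=(V_j)_+=0$. So $D_z$ vanishes until then, and $Q_z$ moves only during $[(n-2)T,(n+2)T]$. Moreover, $Q_z$ is a sum of integrals against $B_i$ and the $B'_j$ with $\|j-i\|\le R<bL$. Thus (6) holds, and we use these martingales in Definition 3.1.

LEMMA 4.1 (Small drift). *We have $D_z\le\varepsilon/(5T)$ at every time at which $F_z<1$ and*

$$\sum_{j\ne i}m_{ij}X_j\ge4\kappa\dot u_n.\tag{13}$$

PROOF. We bound each bracket in (12) by maximizing a quadratic, as in (5).

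The first bracket vanishes unless $U>0$. In that case $X_i<2\kappa$, so (2) gives $\alpha\lambda_{ij}X_i\le m_{ij}/2$ for $j\ne i$. Also $u_n>0$, and hence $u_{n-1}=1$. Since $F_z<1$, it follows that $Y_j<2K$ for $\|j-i\|\le R$, and so $\sum_j\gamma_{ij}Y_j\le M/2$ by (3). Using (7) and (13), we obtain

$$A_i\ge\frac12\sum_{j\ne i}m_{ij}X_j+\Big(\frac{\alpha M}2-\sum_{j\ne i}m_{ij}-2\alpha\kappa\lambda_{00}\Big)X_i\ge2\kappa\dot u_n+\frac{\alpha M}4X_i.$$

The first bracket is therefore at most

$$\frac{3X_i}\kappa\Big(\frac U\kappa-\frac{\alpha M}4U^2\Big)\le\frac{3X_i}{\alpha M\kappa^3}\le\frac6{\alpha M\kappa^2}.$$

The bracket indexed by $j$ vanishes unless $V_j>0$. In that case, writing $u=u_{n-1}\in[0,1]$, we have $K<uY_j<2K$. In particular $Y_j>c/\alpha'$, so (2) gives $m'_{jl}\le\alpha'\lambda'_{jl}Y_j$ for $l\ne j$. Hence $A'_j\le(\alpha'M'-\beta Y_j)Y_j$, and (8) yields

$$\dot uY_j+uA'_j\le\Big(\frac1T+\alpha'M'-\beta K\Big)Y_j\le-\frac{\beta K}2Y_j.$$

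This bracket is therefore at most

$$3Y_j\Big(\frac{u^2V_j}{K^2}-\frac\beta2V_j^2\Big)\le\frac{3u^4Y_j}{2\beta K^4}\le\frac3{\beta K^3}.$$

There are $(2R+1)^d$ indices $j$. The last inequalities in (7) and (8) complete the proof. □

4.2. *Comparison and proofs of the main results.*

LEMMA 4.2 (Comparison). *Almost surely, every reached site $z$ satisfies*

$$X_{i(z)}(t)>\kappa\quad\text{for all }t\in[n(z)T,(n(z)+2)T].$$

PROOF. Fix an outcome for which (11) holds for all $z$. We use induction on $n=n(z)$.

Let $z$ be reached. We first check that (13) holds for all $t\ge0$. If $n=0$, its right-hand side is zero. If $n\ge1$, its right-hand side equals $m_*\kappa$ on $[(n-1)T,nT)$ and is zero elsewhere. In this case $z$ has a reached predecessor $w$, with $n(w)=n-1$ and $i(w)=i(z)\pm L\mathbf e_1$. By induction $X_{i(w)}>\kappa$ on that interval, which gives (13).

Suppose that $F_z$ first hits $1$ at a time $\tau\le(n+2)T$. Since $D_z$ vanishes before time $(n-2)T$, Lemma 4.1 shows that $\int_0^tD_z\,ds\le4\varepsilon/5$ for $t\le\tau$. By (11),

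$$Q_z(t)>F_z(t)-\varepsilon\qquad\text{for }0\le t\le\tau.$$

Thus $Q_z>-\varepsilon$ on $[0,\tau]$ and $Q_z(\tau)>1-\varepsilon$. This makes $z$ closed, a contradiction.

So $F_z<1$, and hence $U<1$, throughout $[0,(n+2)T]$. For $t\ge nT$, this says that $X_{i(z)}(t)>\kappa$. □

PROOF OF PROPOSITION 1.4. Given $t\ge0$, choose $r\in\mathbb Z_+$ with $2rT\le t\le(2r+2)T$. If $(r,r)$ is reached, then $X_0(t)>\kappa$ by Lemma 4.2. Lemma 3.3 now gives the first bound in (4).

By Lemma 3.3 and Fatou's lemma, with probability at least $1-\delta$ infinitely many of the sites $(r,r)$ are reached. On that event, for every $n\ge0$ some site $z$ with $n(z)=n$ is reached. Lemma 4.2 then gives the second bound. □

PROOF OF THEOREM 1.2 AND COROLLARY 1.3. Apply Proposition 1.4 with $\delta=1/4$ to obtain $M_0,C$. Apply it with the species exchanged to obtain $M'_0,C'$. Put

$$\kappa_1=\frac1{2\alpha c},\qquad \kappa'_1=\frac1{2\alpha'c},\qquad \kappa_2=\kappa_1+C'(1+M),\qquad \kappa'_2=\kappa'_1+C(1+M'),$$

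and let $\gamma_*=M/(4\kappa'_2)$ and $\gamma'_*=M'/(4\kappa_2)$.

The hypotheses of part 1 of the theorem imply (3) with $K=\kappa'_2$. So (4) holds with $1-\delta=3/4$, which proves part 1. Part 2 is symmetric.

Under the hypotheses of the corollary, (4) holds for both species with the common threshold $\min(\kappa_1,\kappa'_1)/2$. Two events of probability at least $3/4$ have an intersection of probability at least $1/2$. The first bound in (4) therefore gives long-term coexistence, and the second gives persistence. □

4.3. *A by-product for Model* II. This subsection is not needed for the results above. The second model of [2] is the $[0,1]$-valued system

$$dp_i=\sum_jm_{ij}(p_j-p_i)\,dt+sp_i(1-p_i)(1-\mu p_i)\,dt+\sqrt{p_i(1-p_i)/N}\,dW_i,$$

where $\mu>1$, $N>0$, the kernel $m$ is as before, and the $W_i$ are independent Brownian motions.

PROPOSITION 4.3. *Let $\delta\in(0,1)$ and $\kappa\in(0,1/2)$. Suppose that $1/\mu$ and the deterministic value $p_0(0)$ lie in $J=(\kappa,1-\kappa)$. Then, for all large $s$,*

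$$\inf_{t\ge0}\mathbb P[p_0(t)\in J]\ge1-\delta,\qquad \mathbb P[\forall t\ge0\ \exists i:p_i(t)\in J]\ge1-\delta.$$

PROOF. Take $b=1$, with $T$ and $\varepsilon$ as in Section 4.1. Choose $h\in(0,\kappa]$ so that $1/\mu$ and $p_0(0)$ lie in $(\kappa+h,1-\kappa-h)$. Let $q$ stand for either $p$ or $1-p$. When $q_i<\kappa+h$, the drift of $q_i$ is at least $\sum_{j\ne i}m_{ij}q_j+\rho q_i$, where the constant $\rho$ tends to infinity with $s$. Take $s$ so large that $\rho>0$.

Put $U=((\kappa+h)u_n-q_i)/h$, and let $F_z$ be the sum of $U_+^3$ over the two choices of $q$. Then $F_z(0)=0$, and (11) and (6) hold as before. If (13) holds with $q$ in place of $X$, the drift of $U_+^3$ is at most

$$3q_i\Big(\frac{U_+}{Nh^2}-\frac\rho hU_+^2\Big)\le\frac3{4N^2h^3\rho}.$$

For large $s$ this is at most $\varepsilon/(10T)$. The induction of Lemma 4.2, run for both choices of $q$ together, shows that $F_z<1$ on $[0,(n+2)T]$ for every reached $z$. Hence $p_{i(z)}\in J$ on $[nT,(n+2)T]$. Lemma 3.3 and Fatou's lemma give the two bounds, as in the proof of Proposition 1.4. □

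This recovers Theorem 1.4 of [2] when the equilibrium $1/\mu$ lies in the interval concerned; we make no claim about other intervals. The restriction is automatic for $\mu=2$, the case from which [2] deduces survival of branching annihilating random walk.
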